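# On the Subgroup Isomorphism Problem for Integral Group Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Subgroup Isomorphism Problem asks which finite groups $H$ can embed in the normalized units of $\mathbb ZG$ only when they embed in $G$. We prove that such a group must be an extension of an abelian group by the direct product of a cyclic group and a $p$-group. This settles the problem for all groups that are not abelian-by-nilpotent. If $H$ is solvable, so is the group $G$ we construct. The proof reverses the HeLP method: we enlarge a group until the relevant multiplicities are non-negative integers in every characteristic, and then obtain units from them.

## 1. Introduction

For a finite group $G$, let $\mathrm V(\mathbb ZG)$ be the group of units of $\mathbb ZG$ whose coefficients sum to $1$. Its finite subgroups resemble subgroups of $G$. Their orders divide $|G|$, their exponents divide that of $G$, and for nilpotent $G$ they are conjugate in $\mathbb QG$ to subgroups of $G$ by a theorem of Weiss. See the survey [MR]. However, Hertweck's counterexample to the isomorphism problem [H1] shows that they need not be isomorphic to subgroups of $G$. Kimmerle therefore proposed to fix the subgroup and let $G$ vary [OWR].

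**Subgroup Isomorphism Problem (SIP).** *For which finite groups $H$ is the following true for all finite groups $G$: if $H$ embeds in $\mathrm V(\mathbb ZG)$, then $H$ embeds in $G$?*

The answer is affirmative for cyclic $p$-groups [CL], for $C_2\times C_2$ (Kimmerle, in [OWR]), for $C_p\times C_p$ with $p$ odd [H3] and for $C_4\times C_2$ [M]. The negative answers recorded in [MR] all derive from Hertweck's example, which has order $2^{21}\cdot 97^{28}$.

Following Brauer, call a group *elementary* if it is the direct product of a cyclic group and a $p$-group.

**Theorem A.** *If (SIP) has an affirmative answer for $H$, then $H$ has an abelian normal subgroup with elementary quotient.*

This follows by taking $n\ge |H|$ in the next result.

**Theorem B.** *Let $H$ be a finite group and $n\geq2$. There are a finite group $G$ and an epimorphism $\pi\colon G\to H$ with solvable kernel $N$ such that:*

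1. *some subgroup of $\mathrm V(\mathbb ZG)$ is mapped isomorphically onto $H$ by $\mathbb ZG\to\mathbb ZH$;*
2. *if $U\le G$ and $|U|\le n$, then $U\cap N$ is abelian and $\pi(U)$ is elementary.*

Theorem B is proved in Section 5. We record what it means for some familiar classes.

**Corollary C.** *(SIP) has a negative answer for every group with non-abelian nilpotent residual, and for every nilpotent group having two Sylow subgroups that are not abelian-by-cyclic. For solvable $H$ in these classes, the counterexample $G$ can be taken solvable. In particular this applies to $S_4$ and $\operatorname{SL}(2,3)$.*

We do not solve (SIP) completely. Theorem A says nothing about abelian-by-elementary groups, and these include all $p$-groups.

Our starting point is the HeLP method of Luthar, Passi and Hertweck [LP, H2]. It rests on the fact that ordinary and Brauer characters restrict to a finite group of units with non-negative integral multiplicities. It was applied to non-cyclic groups of units in [H3, HHK]. Bächle and Margolis [BM] used it for the Prime Graph Question and determined exactly for which almost simple $4$-primary groups the constraints from all characteristics suffice. We use such constraints to construct units. We prescribe a character that cannot come from a subgroup, and enlarge the group until its multiplicities become integral (Lemma 3.5) and non-negative (Proposition 3.3).

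Building lattices prime by prime and then passing to $\mathbb Z$ is the strategy of Cliff and Weiss [CW] and of Eisele and Margolis [EM1]. A converse to a related method, for blocks of defect $1$, appears in [EM2]. Section 4 is inspired by Oliver's fixed point free actions on acyclic complexes [O]. Section 5 uses the induced extensions of Gross and Kovács [GK].

## 2. Sections and the HeLP Method

An *extension* of $H$ is a finite group $E$ with an epimorphism $\rho\colon E\to H$. Its kernel is denoted by $W$. The ring $\mathcal O$ is either $\mathbb Q$ or the ring $\mathbb Z_s$ of $s$-adic integers for a prime $s$. Accordingly $k$ is $\mathbb C$ or $\overline{\mathbb F}_s$. For an $\mathcal OE$-lattice $Y$ we write $Y_W$ for its largest quotient with trivial $W$-action.

A *section over $\mathcal O$* is an $\mathcal OE$-lattice $M$ that is free of rank one over $\mathcal OW$ and for which $M_W$ is the trivial module. For $E=W\times H$ these are the usual double action modules, cf. [EM1, §2].

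Let $v$ be an $\mathcal OW$-basis of $M$. For each $h\in H$, exactly one element $u(h)\in\mathcal OE$ with support in $\rho^{-1}(h)$ fixes $v$. Thus $u$ is a homomorphism from $H$ to the units of augmentation $1$. Conversely, every such homomorphism with $u(h)$ supported in $\rho^{-1}(h)$ arises from the section $\mathcal OE\otimes_{\mathcal Ou(H)}\mathcal O$. Changing $v$ conjugates $u$ by a unit of $\mathcal OW$.

Call $E$ *locally split* if it has sections over $\mathbb Q$ and over every $\mathbb Z_s$, all with the same character. Equivalently, there are homomorphisms $u$ over $\mathbb Q$ and $u_s$ over $\mathbb Z_s$ as above with
$$u_s=x_s\,u\,x_s^{-1},\qquad x_s\in(\mathbb Q_sW)^\times. \tag{1}$$

For a $kE$-module $S$, the fixed space of $u(H)$ on $S$ is $\operatorname{Hom}_E(M,S)$. When $|H|$ is invertible in $k$, its dimension is one of the multiplicities computed by the HeLP method. The following replacement works in every characteristic.

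*Notation:* $\mu_E(Y,S)$ is the dimension of the space of homomorphisms $k\otimes Y\to S$ that factor through a projective $kE$-module.

We use two standard facts, cf. [Ro]. For simple $S$, the number $\mu_E(Y,S)$ is the multiplicity of the projective cover of $S$ as a direct summand of $k\otimes Y$. Moreover, both forms of Frobenius reciprocity preserve the property of factoring through a projective module.

A *virtual section* is a pair $(Y,Y')$ of $\mathcal OE$-lattices with $Y'$ projective and
$$Y|_W\cong Y'|_W\oplus\mathcal OW,\qquad Y_W\cong Y'_W\oplus\mathcal O .$$
Its character is that of $Y$ minus that of $Y'$.

**Lemma 2.1.** *Let $(Y,Y')$ be a virtual section with $\mu_E(Y,S)\ge\mu_E(Y',S)$ for every simple $kE$-module $S$. Then $Y\cong Y'\oplus M$ for a section $M$.*

*Proof.* The module $k\otimes Y'$ is a summand of $k\otimes Y$. By the Noether–Deuring theorem the same holds over the prime field. If $\mathcal O=\mathbb Z_s$, lift the embedding to a map $Y'\to Y$. This map is injective with torsion-free cokernel. It splits because projective lattices are injective in the category of lattices. By the Krull–Schmidt theorem the complement is a section. ∎

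## 3. General Results

Fix $n\ge2$ and call a group *small* if its order is at most $n$. An extension is *admissible* if its kernel is solvable and all small subgroups of the kernel are abelian. We use two operations on an extension $E$ of $H$.

**(E1)** Choose integers $m\mid m_1$ such that every element of order at most $n$ in $\mathbb Z/m_1$ is a multiple of $m$. For example, take $m_1=m\cdot n!$, or $m_1=mp^n$ if $m$ is a power of $p$. Put
$$E^{(m)}=\{(e_1,\dots,e_m)\in E^m:\rho(e_1)=\dots=\rho(e_m)\}$$
and form $E^{(m)}\rtimes\mathbb Z/m_1$, where the generator shifts the coordinates cyclically. The new kernel is $W^m\rtimes\mathbb Z/m_1$.

**(E2)** Choose a prime $\ell>n$ not dividing $|H|$ and a finite $\mathbb F_\ell H$-module $A$. The group $A\rtimes H$ acts affinely on $A$. In the wreath product $E^A\rtimes(A\rtimes H)$, take the subgroup of pairs $(f,y)$ such that every $\rho(f(a))$ equals the image of $y$ in $H$. The new kernel is $W^A\rtimes A$.

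In both cases we identify $E$ with a subgroup by means of constant tuples. An *enlargement* of $E$ is an extension $\Gamma$ obtained by finitely many of these operations. Its kernel $N$ satisfies $\Gamma=NE$ and $N\cap E=W$. So by Mackey's formula, induction from $E$ to $\Gamma$ preserves sections and virtual sections.

**Lemma 3.1.** *Let $\Gamma$ be an enlargement of $E$. If $E$ is admissible, so is $\Gamma$. Every small subgroup of $\Gamma$ has the same image in $H$ as some small subgroup of $E$.*

*Proof.* Solvability of the kernel is clearly preserved. In (E1), small subgroups lie in $E^{(m)}\times m\mathbb Z/m_1\mathbb Z$, and both claims follow by projecting to the coordinates.

In (E2), small subgroups of the kernel lie in $W^A$, which gives the first claim. The image in $A\rtimes H$ of any small subgroup is an $\ell'$-group. After conjugation by an element of $A$ it lies in $H$, and so fixes $0\in A$. Then $(f,y)\mapsto f(0)$ is a homomorphism on this subgroup, which gives the second claim. ∎

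**Lemma 3.2.** *Let $\epsilon>0$. Apply (E1) to $E$ with $m=2|W|$, and let $W_1$ be the new kernel. Then apply (E2) with $A=\mathbb F_\ell H$ to obtain $\Gamma$, and put $B=W_1^A$.*

*Then $W\le[B,B]$. Moreover, if $\ell$ is large enough, the following holds for every $k$. If $S$ is a simple $k\Gamma$-module on which $[B,B]$ acts non-trivially, then*
$$S|_E\cong\operatorname{Ind}_W^ES_0\oplus S_1\qquad\text{with}\qquad\dim S_1\le\epsilon\dim S .$$

*Proof.* Modulo $[W_1,W_1]$ we have $(w,\dots,w)\equiv(w^m,1,\dots,1)=1$. This proves the first claim.

Fix two primes larger than $4|H|/\epsilon$, and let $b$ be the larger one multiplied by $|W_1|$. Given $k$, let $c$ be one of the two primes that is invertible in $k$.

By Clifford's theorem, $S$ is the direct sum of its $B$-homogeneous components $S_\tau$. Here $\tau=\bigotimes_{a\in A}\tau_a$ for simple $kW_1$-modules $\tau_a$. By hypothesis the sets
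$$\Sigma(\tau)=\{a\in A:\dim\tau_a>1\}$$
are non-empty. The group $\Gamma/B=A\rtimes H$ permutes the $\tau$, compatibly with its action on the sets $\Sigma(\tau)$.

If $|\Sigma(\tau)|\le b$, call $\Sigma(\tau)$ itself a *test set* for $\tau$. Otherwise a test set is any set of $c$ points of $\Sigma(\tau)$ at which the $\tau_a$ are isomorphic. One exists by the pigeonhole principle. Call $\tau$ *good* if it has a test set $T$ with $hT\cap T=\emptyset$ for all $1\ne h\in H$.

If $T$ is a test set for $\tau$ and $a\in A$, then $a+T$ is one for the translate of $\tau$ by $a$. For $h\neq1$ and $t,t'\in T$, the equation $h(a+t)=a+t'$ has at most $|A|/\ell$ solutions $a$. So the components that are not good have total dimension at most $(|H|b^2/\ell)\dim S$. Choose $\ell$ with $|H|b^2/\ell\le\epsilon/2$.

Let $\tau$ be good, with test set $T$ as in the definition and stabilizers $E_\tau$ and $H_\tau=E_\tau/W$. The sum of the components in its $H$-orbit is $\operatorname{Ind}_{E_\tau}^ES_\tau$. It therefore suffices to find an $E_\tau$-summand of $S_\tau$ that is induced from $W$ and has codimension at most $(\epsilon/2)\dim S_\tau$. If $T=\Sigma(\tau)$, then $H_\tau=1$ and we take all of $S_\tau$.

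Otherwise the tensor factors at $T$ form a module $L^{\otimes c}$ with $d=\dim L\ge2$. Let $e_1,\dots,e_c$ be the projections onto the eigenspaces of the cyclic shift of these factors. Each has rank at most $d+d^c/c\le 2d^c/c$. They lie in the image of $k[W_1^T]$, so they act on $S_\tau$. They commute with the diagonal subgroup $W$.

Hence the conjugates ${}^he_i$ are well defined for $h\in H_\tau$. For different $h$ they act on the disjoint sets of factors $hT$. For a function $\gamma\colon H_\tau\to\{1,\dots,c\}$ put
$$e_\gamma=\prod_{h\in H_\tau}{}^he_{\gamma(h)} .$$
Then $S_\tau=\bigoplus_\gamma e_\gamma S_\tau$ as a $W$-module, and $H_\tau$ permutes the summands by translating $\gamma$. The regular orbits form a summand induced from $W$.

If $\gamma$ is not in a regular orbit, then $\gamma(h)=\gamma(1)$ for some $h\neq1$. For fixed $h$, the summands with this property have total dimension at most $(2/c)\dim S_\tau$. As $2|H|/c\le\epsilon/2$, we are done. ∎

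**Proposition 3.3.** *Suppose we are given a family of virtual sections $(Y,Y')$ of $E$, over various rings $\mathcal O$, with all $Y'$ of rank at most $t$. For large $\ell$, the group $\Gamma$ of Lemma 3.2 has, for each member of the family, a section over the same ring with the induced character.*

*Proof.* Choose $\epsilon$ with $(1-\epsilon)/|H|>t\epsilon$. By Lemma 2.1 and Frobenius reciprocity, it suffices to show $\mu_E(Y,S)\ge\mu_E(Y',S)$ for each simple $k\Gamma$-module $S$.

The lattice $Y$ is projective over $W$. Hence every homomorphism from $k\otimes Y$ to a summand of a module induced from $W$ factors through a projective $kE$-module.

Suppose first that $[B,B]$, and hence $W$, acts trivially on $S$. There is an epimorphism $k\otimes Y\to k\otimes Y'_W$. Its target is a projective $kH$-module, so it is a summand of a module induced from $W$. Composing with this epimorphism gives
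$$\mu_E(Y,S)\ge\dim\operatorname{Hom}_H(Y'_W,S)=\mu_E(Y',S).$$

Otherwise decompose $S$ as in Lemma 3.2. Then
$$\mu_E(Y,S)\ge\dim\operatorname{Hom}_W(Y,S_0)=\dim\operatorname{Hom}_W(Y',S_0)+\dim S_0,$$
$$\mu_E(Y',S)\le\dim\operatorname{Hom}_W(Y',S_0)+t\dim S_1 .$$
By the choice of $\epsilon$ we have $\dim S_0>t\dim S_1$. ∎

**Proposition 3.4.** *A locally split extension $E$ of $H$ has an enlargement $\Gamma$ such that some subgroup of $\mathrm V(\mathbb Z\Gamma)$ maps isomorphically onto $H$.*

*Proof.* We may assume $H\ne1$. Take $\Gamma$ from Lemma 3.2 with $\epsilon=1/2$. Let $e\in\mathbb Q\Gamma$ be the average of the elements of $[B,B]$, and put $\mathcal A=(1-e)\mathbb Q\Gamma$.

Choose $u,u_s,x_s$ as in (1). For almost all $s$ the homomorphism $u$ is already $s$-integral, and we take $x_s=1$. Scale the remaining $x_s$ to have augmentation $1$. Then $x_se=e$, since $W\le[B,B]$.

Let $f=|H|^{-1}\sum_hu(h)$. Every simple $\mathbb C\otimes\mathcal A$-module has a non-zero $E$-summand induced from $W$, and such a summand is free over $u(H)$. So in every simple component of $\mathcal A$, the idempotent $f$ is neither $0$ nor $1$. In particular no component is a division algebra.

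Put $\mathcal A_s=\mathbb Q_s\otimes\mathcal A$. For $z\in(f\mathcal A_sf)^\times$, the unit $e+z+(1-e)(1-f)$ centralizes $u(H)$. The reduced norm of a central simple algebra over an $s$-adic field is surjective. After multiplying finitely many $x_s$ on the right by such units, we may therefore assume that every $x_s(1-e)$ has reduced norm $1$.

We now use strong approximation [PR, Theorem 7.12]. If $\Delta$ is a finite-dimensional division algebra over $\mathbb Q$ and $j\ge2$, the reduced norm one group $\operatorname{SL}_j(\Delta)$ is dense in its group of finite adelic points. Hence there is $y\in e+\operatorname{SL}_1(\mathcal A)$ with $y\in(\mathbb Z_s\Gamma)^\times x_s$ for every $s$.

By (1), each $yu(h)y^{-1}$ lies in every $\mathbb Z_s\Gamma$, and so in $\mathbb Z\Gamma$. Its image in $\mathbb ZH$ is $h$, because $y$ maps to $1$. ∎

The last lemma of this section provides integrality. Write $\operatorname{reg}_D$ for the regular character of $D$. A *virtual $\mathbb Q$-character* is a difference of characters of $\mathbb QD$-modules.

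**Lemma 3.5.** *Let $D$ be a $p$-group that is an extension of $P$ with kernel $C$. Let $\xi$ be a virtual $\mathbb Q$-character of $D$ such that*
$$\xi|_C=p\operatorname{reg}_C\quad\text{and no constituent of }\xi-p\cdot1_D\text{ has $C$ in its kernel.}\tag{2}$$
*Let $D^*$ be obtained from $D$ by (E1), with $m$ a sufficiently large power of $p$ and $m_1=mp^n$. Then $\frac1p\operatorname{Ind}_D^{D^*}\xi$ is the character of a virtual section over $\mathbb Q$.*

*Proof.* Put $b=p^2|D|$ and $m'=m/(b|P|)$. Let $\chi\in\operatorname{Irr}(D^*)$ be non-trivial on $C$. We claim that all values of $\chi$ on $D$ are divisible by $b$.

The restriction of $\chi$ to $D^{(m)}$ is a multiple of the sum of an orbit of irreducible characters $\psi$ under the shift. These characters agree on $D$. If the orbit has length at least $b$, the claim follows.

Otherwise the shift by $b$ fixes each $\psi$. As $\psi|_{C^m}$ has at most $|P|$ distinct constituents $\tau=\bigotimes_i\tau_i$, the shift by $b|P|$ fixes each of them. So each factor $\tau_i$ occurs a multiple of $m'$ times. We may assume that $|C|$ divides $m'$. If the $\tau$ were linear, they would then be trivial on $C$, contrary to the choice of $\chi$. Hence each $\tau$ has at least $m'$ non-linear factors.

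For $d\in D$, the value $\psi(d)$ is the sum of the traces of $d$ on the homogeneous components that it stabilizes. For such a component, each $\tau_i$ extends to a character $\hat\tau_i$ of $\langle C,d\rangle$. By Gallagher's theorem [I, Corollary 6.17], the trace is an algebraic integer multiple of $\prod_i\hat\tau_i(d)$. Let $\zeta$ be a primitive $|D|$-th root of unity. For non-linear $\tau_i$ we have
$$\hat\tau_i(d)\equiv\tau_i(1)\equiv0\pmod{1-\zeta}.$$
So $(1-\zeta)^{m'}$ divides $\psi(d)$, which proves the claim for large $m$.

By the claim and (2), all multiplicities in $\operatorname{Ind}_D^{D^*}(\xi-p\cdot1_D)$ are divisible by $p^2$. The Schur indices of a $p$-group divide $p$ [I, Corollary 10.14]. Hence $\eta=\frac1p\operatorname{Ind}_D^{D^*}\xi$ is a virtual $\mathbb Q$-character. By (2) and Mackey's formula, $\eta$ restricts to the regular character of the kernel of $D^*\to P$. The part of $\eta$ that is trivial on this kernel is the trivial character. So any two $\mathbb QD^*$-modules whose characters differ by $\eta$ form a virtual section. ∎

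## 4. Some Particular Metabelian Groups

Call a group $K=R\rtimes P$ *critical* if, for distinct primes $p$ and $r$, one of the following holds:

* **Type I:** $K$ is a Frobenius group whose kernel $R$ is an elementary abelian $r$-group, and $|P|=p$.
* **Type II:** $K=R\times P$ with $R\cong C_r\times C_r$ and $P\cong C_p\times C_p$.

We first construct an extension in which the proper subgroups of $K$ lift compatibly, although no small subgroup covers $K$.

**Lemma 4.1.** *Let $K$ be critical. There is an admissible extension $E$ of $K$ with the following properties.*

1. *No small subgroup of $E$ maps onto $K$.*
2. *For each proper subgroup $L<K$ there is $\tilde L\le E$ mapping isomorphically onto $L$.*
3. *If $h\in K$ and $hLh^{-1}\le L'<K$, then some preimage of $h$ conjugates $\tilde L$ into $\tilde L'$.*

*Proof.* Take the free product of copies $\lambda_L(L)$ of all proper subgroups $L$. For each triple $(h,L,L')$ as in (3), adjoin a stable letter $t$ with
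$$t\lambda_L(x)t^{-1}=\lambda_{L'}(hxh^{-1})\qquad(x\in L).$$
The resulting group $\Pi$ is the fundamental group of a finite graph of finite solvable groups. The assignments $\lambda_L(x)\mapsto x$ and $t\mapsto h$ define an epimorphism $\Pi\to K$. It is injective on the vertex groups, so its kernel $F$ is free of finite rank. Every quotient of $\Pi$ by a normal subgroup contained in $F$ satisfies (2) and (3).

The pro-solvable completion $\hat\Pi$ is the pro-solvable fundamental group of the same graph of groups. By a theorem of Zalesskii and Mel'nikov, every finite subgroup of such a group is conjugate into a vertex group ([ZM], see also [Ri, Theorem 7.1.2]). So no finite subgroup of $\hat\Pi$ maps onto $K$.

It follows that some finite solvable quotient $\Pi/F_1$ with $F_1\le F$ satisfies (1). Otherwise, since there are only finitely many small groups, one of them would admit a homomorphism covering $K$ into every such quotient. An inverse limit of non-empty finite sets is non-empty, so it would admit one into $\hat\Pi$.

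Put $q=(n!)^n$, $F_2=[F_1,F_1]F_1^q$ and $E=\Pi/F_2$. This is a finite solvable group, and it inherits (1). To prove admissibility, we show that every element of order at most $n$ in $F/F_2$ lies in the abelian group $F_1/F_2$.

Suppose $x\in F\setminus F_1$ and $x^j\in F_2$ with $1\le j\le n$. Let $s\le n$ be a prime dividing the order of $xF_1$. The free group $\langle x,F_1\rangle$ has a homomorphism to $\mathbb Z/s$ that is non-zero on $x$. Lift it to a homomorphism $\varphi$ to $\mathbb Z$. Then $q$ divides $j\varphi(x)$, so $s^n$ divides $j$. This is impossible. ∎

Fix such an $E$. By (3), the group $N_E(\tilde R)$ maps onto $K$. Let $D$ be a Sylow $p$-subgroup of $N_E(\tilde R)$ mapping onto $P$, and put $C=D\cap W$. Then $[C,\tilde R]\le W\cap\tilde R=1$.

**Lemma 4.2.** *Let $\xi$ be a virtual $\mathbb Q$-character of $D$ satisfying (2), and let $E_0$ be an enlargement of $E$. There are an enlargement $E_1$ of $E_0$ and a subgroup $D\le D_1\le N_{E_1}(\tilde R)$ with image $P$, such that $D_1\to P$ has sections with character $\frac1p\operatorname{Ind}_D^{D_1}\xi$ over $\mathbb Q$ and over $\mathbb Z_s$ for all $s\ne p$.*

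*Proof.* Lemma 3.5 gives a virtual section of the $p$-group $D^*$ over $\mathbb Q$. For $s\ne p$, all $\mathbb Z_sD^*$-lattices are projective and are determined by their characters. Choosing lattices therefore gives virtual sections over these rings, of the same ranks. Proposition 3.3 yields an enlargement $D_1$ of $D$ with the required sections. We take $\ell>|K|$ there.

Apply the same three operations, with the same parameters, to $E_0$. Here $A=\mathbb F_\ell P$ is viewed as a $K$-module on which $R$ acts trivially. The result $E_1$ contains $D_1$. At each step the kernel of the enlargement of $D$ is generated by copies of the previous kernel together with $\mathbb Z/m_1$ or $A$. All of these centralize $\tilde R$, so $D_1$ normalizes $\tilde R$. ∎

If $X$ is one of these sections, we let $\tilde R$ act trivially on it. The group $\tilde RD_1$ maps onto $K$ with the same kernel as $D_1\to P$. So $\operatorname{Ind}_{\tilde RD_1}^{E_1}X$ is a section of $E_1\to K$. The remaining difficulty is the prime $p$.

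**Proposition 4.3.** *Every critical group $K$ has an admissible, locally split extension in which no small subgroup maps onto $K$.*

*Proof.* By Lemma 3.1 it suffices to find a locally split enlargement of $E$.

*Type I.* The virtual character $\xi=p\cdot1_D+\operatorname{reg}_D-\operatorname{reg}_{D/C}$ satisfies (2). Take $E_1$, $D_1$ and the sections $X$ from Lemma 4.2. For $\mathcal O\ne\mathbb Z_p$ put
$$Y=\operatorname{Ind}_{\tilde RD_1}^{E_1}X\oplus\mathcal O[E_1/\tilde P],\qquad Y'=\operatorname{Ind}_{D_1}^{E_1}X .$$
The lattice $X$ is free over a subgroup of index $p$ in $D_1$, so $Y'$ is projective. Over the kernel of $E_1\to K$, the lattices $Y$ and $Y'$ are free of ranks $1+|R|$ and $|R|$. Their coinvariants are $\mathcal O\oplus\mathcal O[K/P]$ and $\mathcal O[K/P]$. Hence $(Y,Y')$ is a virtual section.

Write $\mathbb Q[K/P]=\mathbb Q\oplus I$. Over $\mathbb Q$ we have $\operatorname{Ind}_{D_1}^{\tilde RD_1}X\cong X\oplus(X\otimes I)$. So the character of $(Y,Y')$ is
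$$\operatorname{Ind}_{\tilde P}^{E_1}1-\theta,$$
where $\theta$ is the character of $\operatorname{Ind}_{\tilde RD_1}^{E_1}(X\otimes I)$.

Since $K$ is a Frobenius group, the character of $I$ vanishes outside $R$. Moreover, $p$ times the character of $X$ agrees with $\operatorname{reg}_{D_1}$ on the kernel of $D_1\to P$. Hence $p\theta$ is the character of $\operatorname{Ind}_{\tilde R}^{E_1}(I|_R)$. As $p\nmid|R|$, this is the character of a projective $\mathbb Z_pE_1$-lattice.

The map from the Grothendieck group of projective $\mathbb Z_pE_1$-lattices to that of $\mathbb Q_pE_1$-modules is a split injection [S, Theorem 34]. So $\theta$ is an integral combination of characters of indecomposable projective lattices. Its coefficients are non-negative because those of $p\theta$ are. Let $Y'_p$ be the projective lattice with character $\theta$.

The lattice $Y'_p$ is free of rank $|R|-1$ over the kernel of $E_1\to K$. Its coinvariants form the projective lattice with the character of $I$. Also, $\mathbb Z_p[K/P]$ is the direct sum of $\mathbb Z_p$ and a lattice that is free over $P$, hence projective. Thus $(\mathbb Z_p[E_1/\tilde P],Y'_p)$ is a virtual section with the same character as $(Y,Y')$. Now Proposition 3.3 gives a locally split enlargement.

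*Type II.* Let $P_0,\dots,P_p$ and $R_0,\dots,R_r$ be the subgroups of prime order in $P$ and $R$. For $L<K$ put $[L]=\operatorname{Ind}_{\tilde L}^E1$.

By Lemma 4.1(3) and Sylow's theorem in $N_E(\tilde R)$, there are subgroups $Q_j\le D$ of order $p$ such that $Q_j\tilde R$ is conjugate to the chosen lift of $P_jR$. Put
$$\xi=\sum_j\operatorname{Ind}_{Q_j}^D1-\operatorname{reg}_D .$$
This satisfies (2), because $\sum_j\operatorname{Ind}_{P_j}^P1-\operatorname{reg}_P=p\cdot1_P$. By Lemma 4.2, some enlargement $E_1$ has sections over $\mathbb Q$ and over all $\mathbb Z_s$ with $s\ne p$. Their character is induced from
$$\frac1p\Big(\sum_j[P_jR]-[R]\Big)=\frac1{pr}\Big(\sum_{i,j}[P_jR_i]-\sum_j[P_j]-\sum_i[R_i]+[1]\Big).$$
To obtain the equality, apply the corresponding identity for $R$ inside the lifts of $P_jR$ and $R$, and use Lemma 4.1(3).

The right side is symmetric in $P$ and $R$. Apply Lemma 4.2 again, starting from $E_1$, with the roles of $P$ and $R$ exchanged. This gives an enlargement $E_2$ with a section over $\mathbb Z_p$ whose character is induced from the same class function. Inducing the earlier sections to $E_2$ shows that $E_2$ is locally split. ∎

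## 5. Proof of Theorem B

We begin with two observations.

First, every finite group that is not elementary has a critical subquotient. If the group is not nilpotent, it contains a minimal non-nilpotent subgroup. By Schmidt's description of these groups, that subgroup has a quotient of Type I. If the group is nilpotent, it has two non-cyclic Sylow subgroups, and hence a quotient of Type II.

Second, being locally split is preserved by the following constructions, as one sees from (1).

* *Direct products.* Take tensor products of the homomorphisms and of the elements $x_s$.
* *Passing from $E\to K$ to $E\wr S_d\to K\wr S_d$.* Send $(k_1,\dots,k_d)\sigma$ to $(u(k_1)\otimes\dots\otimes u(k_d))\sigma$, do the same for $u_s$, and use $x_s^{\otimes d}$.
* *Pulling back along a homomorphism $\alpha\colon H\to K$.* Send $h$ to $u(\alpha(h))\otimes h$, and do the same for $u_s$. The support condition ensures that these elements lie in the group ring of the fibre product.

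Now let $H$ be given. For each pair $L_0\trianglelefteq L\le H$ with $K=L/L_0$ critical, take an extension $E_K\to K$ from Proposition 4.3. Choose representatives $t_1=1,t_2,\dots,t_d$ of the left cosets of $L$. The equations $ht_i=t_{h(i)}l_i(h)$, with $l_i(h)\in L$, define a homomorphism $H\to K\wr S_d$. An element $h\in L$ fixes the first coordinate and has entry $hL_0$ there.

Together these maps give $\alpha\colon H\to\prod K\wr S_d$, the product running over all pairs $(L_0,L)$. Let $E\to H$ be the pull-back along $\alpha$ of
$$\prod E_K\wr S_d\longrightarrow\prod K\wr S_d .$$
By the second observation, $E$ is locally split. Its kernel is a direct product of kernels of admissible extensions, so $E$ is admissible.

Let $U\le E$ be small, and suppose that its image in $H$ is not elementary. By the first observation, the image contains $L$ for one of our pairs $(L_0,L)$. The preimage of $L$ in $U$ fixes the first coordinate of the corresponding factor $E_K\wr S_d$. Projecting to that coordinate gives a small subgroup of $E_K$ that maps onto $K$. This contradicts the choice of $E_K$. So all small subgroups of $E$ have elementary image in $H$.

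Finally, let $G$ be the enlargement of $E$ provided by Proposition 3.4. Then assertion (1) of Theorem B holds. By Lemma 3.1, the kernel is solvable and assertion (2) holds as well. ∎

**Remark 5.1.** Theorem B gives a non-split extension with property (1) for every non-elementary $H$. For cyclic $H=\langle h\rangle$ no such extension exists. Indeed, a unit of order $|H|$ mapping to $h$ has a non-zero partial augmentation at some preimage of $h$. The order of that preimage divides $|H|$ by [H2, Theorem 2.3].
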